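\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof that Cannon--Thurston maps can fail to exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baker and Riley's theorem that a certain free subgroup of a hyperbolic group has no Cannon--Thurston map. Such a map would force one of the generators to fix a boundary point that it moves.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification: 20F67}\\
\emph{Key words and phrases:} hyperbolic group, Cannon--Thurston map
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is \emph{hyperbolic}, in the sense of Gromov \cite{Gromov}, when the geodesic triangles in its Cayley graph are uniformly thin. Such a group can be compactified by adding the endpoints of geodesic rays.

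Let $G$ be hyperbolic, and write $|g|$ for word length with respect to a finite generating set. A \emph{geodesic ray} is a sequence $(p_n)$ in $G$ with $|p_m^{-1}p_n|=|m-n|$ for all $m,n\geq 0$. The \emph{boundary} $\partial G$ is the set of geodesic rays, with $(p_n)$ and $(q_n)$ identified when $|p_n^{-1}q_n|$ is bounded. The group acts on it by left multiplication. The union $G\cup\partial G$ has a natural compact metrizable topology in which each ray converges to the point it represents, and
\begin{equation}\label{translate}
x_n\to\xi\in\partial G \quad\Longrightarrow\quad g x_n h\to g\xi \qquad\text{for all } g,h\in G.
\end{equation}
The boundary of a free group consists of the infinite reduced words, and convergence there means agreement on longer and longer prefixes. These basic facts, and the equivalent definition of $\partial G$ by Gromov products, can be found in \cite[III.H.3]{BH}.

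Let $H$ be a hyperbolic subgroup of $G$. A \emph{Cannon--Thurston map} is a map $f:\partial H\to\partial G$ such that every sequence in $H$ that converges to a point $p\in\partial H$ converges in $G\cup\partial G$ to $f(p)$. Equivalently, $f$ extends the inclusion continuously.

The name honors the discovery that the map exists for the fiber subgroup of a closed fibered hyperbolic $3$--manifold \cite{CT}. Mitra proved existence for infinite normal hyperbolic subgroups \cite{Mitra1}, and for the vertex groups of hyperbolic graphs of hyperbolic groups with quasi--isometrically embedded edge groups \cite{Mitra2}. He asked whether the map always exists. Baker and Riley showed that it does not, by proving the following theorem, in which a word is called \emph{positive} if it involves no inverse letters.

\begin{thm}[Baker--Riley \cite{BR}]\label{main}
One can choose positive words $C,C_1,C_2$ on $c_1,c_2$ and positive words $D_1,D_2,D_{11},D_{12},D_{21},D_{22}$ on $d_1,d_2$ such that the group
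\[
G=\left\langle\, a,b,c_1,c_2,d_1,d_2 \ \left|\
\begin{array}{ll}
a^{-1}b^{-1}ab=C, & b^{-1}c_ib=C_i,\\
(ab)^{-1}d_j(ab)=D_j, & c_i^{-1}d_jc_i=D_{ij}
\end{array}
\ (1\leq i,j\leq 2)\right.\right\rangle
\]
is hyperbolic, its subgroup $H=\langle b,d_1,d_2\rangle$ is free of rank $3$, and no Cannon--Thurston map $\partial H\to\partial G$ exists.
\end{thm}

We prove Theorem~\ref{main} from the definitions above and two textbook results: Britton's Lemma and the hyperbolicity of $C'(1/6)$ groups. The idea is this. In $H$, the sequence $b^nd_1b^{-n}$ converges to the infinite word $b^{\infty}$, and so does its conjugate by $c_1$. A Cannon--Thurston map would therefore make $c_1$ fix the endpoint of the ray $(b^n)$ in $\partial G$. But the rays $(b^n)$ and $(c_1b^n)$ diverge.

Earlier proofs work out where heavily distorted elements of $H$ lie in the ambient group. Baker and Riley find geodesic words for them using Strebel's classification of small--cancellation diagrams, and then apply a criterion of Mitra. Halder, Mj and Sardar \cite[Criterion~1.4 and \S6.4]{HMS} gave a second proof. Their method is to produce two rays in $H$ that land at the same point of the ambient boundary, and then to invoke a property of conical limit points due to Jeon, Kapovich, Leininger and Ohshika \cite{JKLO}. Closest to our argument is that of Dular \cite[\S3.2]{Dular}, for a variant of $G$ without the generator $a$. He separates the fixed points of several loxodromic elements, and then applies north--south dynamics four times to compute a limit that contradicts continuity. Here no such limit has to be computed, and the only geodesics of $G$ that we use are $(b^n)$ and one translate of it.

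Several ingredients are borrowed. The use of HNN-extensions comes from \cite{BR}, and our words are modeled on those of Rips \cite{Rips}. The elements $u_n$ and $u_n^{-1}d_1u_n$ below appear in \cite[\S3.2]{Dular}, where they are adapted from \cite{HMS}. That section also uses the fact that $c_1$ moves the endpoint of $(b^n)$. Substitution words that begin and end with the letter they replace occur in \cite[\S3.3]{Dular}. The retraction in the proof of Lemma~\ref{free} is used by Ray \cite[Lemma~4.3]{Ray}, again for a variant without $a$. We have not seen elsewhere the fixed--point argument sketched above, or the change of generator that removes the need for a separate HNN-extension by $a$.\footnote{Our description of \cite[\S6.4]{HMS} relies on the introduction to that paper and on Dular's account. We have not compared our argument with the boundary argument in \cite[\S4.3]{Ray}.}

\section{Proof of the theorem}\label{proof}

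We first choose the words and check hyperbolicity. For $k=1,2,3$, put
\[
W_k(x,y)=x\,y^{100k+1}\,x\,y^{100k+2}\,x\cdots x\,y^{100k+100}\,x .
\]
Write $D_{3j}$ for $D_j$, and take
\begin{gather*}
C_1=W_1(c_1,c_2),\qquad C_2=W_1(c_2,c_1),\qquad C=W_2(c_1,c_2),\\
D_{i1}=W_i(d_1,d_2),\qquad D_{i2}=W_i(d_2,d_1)\qquad (i=1,2,3).
\end{gather*}

Given a presentation with cyclically reduced relators, let $S$ be the set of cyclic permutations of the relators and their inverses. A \emph{piece} is a common prefix of two different words in $S$. The presentation is $C'(1/6)$ if every piece that is a prefix of a word in $S$ has less than a sixth of that word's length. Every group with a finite $C'(1/6)$ presentation is hyperbolic \cite[Appendix]{GH}.

\begin{lemma}\label{hyperbolic}
With these words, the presentation in Theorem~\ref{main} is $C'(1/6)$. Hence $G$ is hyperbolic.
\end{lemma}

\begin{proof}
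Each relation reads $U=W$, where $W=W_k(x,y)$ and $U$ is a reduced word of length at most $5$ whose first and last letters are not $x^{\pm1}$ or $y^{\pm1}$. So the relator $U^{-1}W$ is cyclically reduced, and its length exceeds $10000$.

Call the subwords $xy^mx$ (with $m>100$) of these nine words $W_k(x,y)$, and their inverses, \emph{markers}. A marker cannot overlap any $U^{\pm1}$, and it determines $x$, $y$, $k$ and its own position in $W_k(x,y)^{\pm1}$. So it occurs just once among the cyclic words $(U^{-1}W)^{\pm1}$, and therefore no piece contains a marker.

The letters $x$ of $W$ cut the cyclic word $U^{-1}W$ into gaps of length at most $400$. Every gap except $U^{-1}$ forms a marker with the two letters that bound it. So a piece contains at most two of these letters, and has length at most $3\cdot400+2<10000/6$.
\end{proof}

Next we show that $H$ is free. We need the following standard facts about HNN-extensions.

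\begin{lemma}[Higman--Neumann--Neumann, Britton; see {\cite[IV.2]{LS}}]\label{Britton}
Let $B\leq A$ be groups and let $\theta:B\to A$ be an injective homomorphism. Then $A$ embeds in the HNN-extension
\[
\langle\, A,t\mid t^{-1}xt=\theta(x)\text{ for } x\in B\,\rangle .
\]
If $g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_m}g_m=1$ in this group, where $m\geq1$, $g_i\in A$ and $\epsilon_i=\pm1$, then there is an $i$ with $1\leq i<m$ such that $\epsilon_{i+1}=-\epsilon_i$ and $g_i\in B\cup\theta(B)$.
\end{lemma}

\begin{lemma}\label{free}
The subgroups $\langle c_1,c_2\rangle$ and $H=\langle b,d_1,d_2\rangle$ of $G$ are free on the listed generators.
\end{lemma}

\begin{proof}
Replace the generator $a$ by $c_3:=ab$. The relation $a^{-1}b^{-1}ab=C$ becomes $bc_3^{-1}b^{-1}c_3=C$, that is, $b^{-1}c_3b=c_3\,b^{-1}Cb$. The relations $b^{-1}c_ib=C_i$ for $i=1,2$ turn the right side into $C_3:=c_3\,W_2(C_1,C_2)$. Thus
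\[
G=\langle\, b,c_1,c_2,c_3,d_1,d_2\mid b^{-1}c_ib=C_i,\ \ c_i^{-1}d_jc_i=D_{ij}\quad(1\leq i\leq3,\ 1\leq j\leq2)\,\rangle .
\]

Let $K$ be the free group on $d_1,d_2$, and let $F$ be the free group on $c_1,c_2,c_3$. A substitution that replaces each generator by a positive word beginning and ending with that generator takes reduced words to reduced words, and so is injective. This applies to the endomorphism $d_j\mapsto D_{ij}$ of $K$ for each $i$, and to the endomorphism $(c_1,c_2,c_3)\mapsto(C_1,C_2,c_3)$ of $F$. Precomposing the latter with the automorphism $(c_1,c_2,c_3)\mapsto(c_1,c_2,c_3C)$ shows that $\phi:F\to F$, $c_i\mapsto C_i$, is injective too.

The group
\[
L=\langle\, c_1,c_2,c_3,d_1,d_2\mid c_i^{-1}d_jc_i=D_{ij}\,\rangle
\]
therefore arises from $K$ by three successive HNN-extensions, and so contains $K$. Killing $d_1$ and $d_2$ retracts $L$ onto $F$. So $L$ also contains $F$, and $F\cap K=\{1\}$.

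Now $G$ is the HNN-extension of $L$ along $\phi$ with stable letter $b$, so $F$ and $K$ embed in $G$. In a reduced word on $b,d_1,d_2$, whatever lies between consecutive $b$--letters of opposite sign is a nontrivial element of $K$. It is therefore not in $F=F\cup\phi(F)$. By Lemma~\ref{Britton}, no nonempty reduced word on $b,d_1,d_2$ represents the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{hyperbolic} and~\ref{free}, it remains to rule out a Cannon--Thurston map. Put
\[
u_n=b^{-n}c_1b^n\qquad\text{and}\qquad x_n=b^nd_1b^{-n}.
\]
The relations $b^{-1}c_ib=C_i$ express $u_n$ as a positive word on $c_1,c_2$ whose length strictly increases with $n$. Since $c_i^{-1}Kc_i\subseteq K$ for $i=1,2$, it follows that $u_n^{-1}d_1u_n$ is a nontrivial element of $K=\langle d_1,d_2\rangle$. Moreover,
\[
c_1^{-1}x_nc_1=b^n\,(u_n^{-1}d_1u_n)\,b^{-n}.
\]
So $b^n$, $x_n$ and $c_1^{-1}x_nc_1$ all lie in the free group $H$, and their reduced words all begin with $b^n$. Hence all three sequences converge to $b^\infty\in\partial H$.

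Suppose there is a Cannon--Thurston map. Then all three sequences converge to one point $\xi\in\partial G$. But $x_n\to\xi$ implies $c_1^{-1}x_nc_1\to c_1^{-1}\xi$, by \eqref{translate}. Therefore $c_1\xi=\xi$.

Use the generating set $a,b,c_1,c_2,d_1,d_2$ for $G$. The exponent sum of $b$ defines a homomorphism $G\to\mathbb Z$, so $(b^n)$ is a geodesic ray. It represents $\xi$, and its translate $(c_1b^n)$ represents $c_1\xi=\xi$. So $|b^{-n}c_1b^n|=|u_n|$ is bounded, and the $u_n$ take only finitely many values. This is impossible, as they are positive words of different lengths in the free group $\langle c_1,c_2\rangle$.
\end{proof}

\section{Remarks}

\begin{remark}
The proof works for any nine positive words of length at least $2$, provided that $G$ is hyperbolic and that none of the pairs $(C_1,C_2)$ and $(D_{i1},D_{i2})$ commutes. Indeed, two noncommuting elements of a free group freely generate a subgroup, and this gives the injectivity needed in Lemma~\ref{free}. In particular, the proof applies to the words chosen in \cite{BR}.
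\end{remark}

\begin{remark}
The generator $a$ plays no part in the contradiction. If it is deleted, along with the three relations that involve it, then Section~\ref{proof} goes through with $c_3$ omitted. So $H$ also has no Cannon--Thurston map into the resulting group, which is called $G_{bcd}$ in \cite{BR}. This fact is stated without proof there.
\end{remark}

\begin{remark}
Let $\Gamma$ be any hyperbolic group containing the subgroup $\langle b,c_1,c_2,d_1,d_2\rangle$ of $G$. Then there is no Cannon--Thurston map $\partial H\to\partial\Gamma$. The deduction that $c_1\xi=\xi$ is valid in $\Gamma$ and applies equally to $c_2$, so a free group of rank $2$ would fix a point of $\partial\Gamma$. However, the stabilizer of a boundary point in a hyperbolic group is virtually cyclic \cite[Chapter~8]{GH}. Quoting this fact would also replace the last paragraph of the proof of Theorem~\ref{main}.
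\end{remark}

\end{document}
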